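\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{eje}{Example}[section]

\begin{document}

\begin{center}
{\Large\bf Sobolev solutions of the Hessian rank inequality\\[2mm] with a discontinuous gradient.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Jerrard and Pakzad proved that a $W^{2,p}$ function of $n$ variables whose Hessian has rank at most $k$ is of class $\mathcal C^1$ if $p\ge\min\{2k,n\}$, and conjectured that $p\ge k+1$ suffices. We disprove this conjecture. Our smallest counterexample has $n=6$ and $k=4$, and belongs to $W^{2,p}$ for all $p<6$. More generally, the critical exponent is exactly $n$ whenever $k$ is even and $n-k$ does not exceed the Hurwitz-Radon number of $k/2$. The conjecture fails for all $4\le k\le n-2$, except possibly when $k\equiv3\pmod 4$ and $n\le k+3$. Finally, for $k\ge5$ and $n\ge2k-1$, the critical exponent is larger than $3(k-1)/2$.
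\end{abstract}

\section{Introduction.}

By a classical theorem of P. Hartman and L. Nirenberg \cite{HN}, the $\mathcal C^2$ solutions of $u_{xx}u_{yy}-u_{xy}^2=0$ are ruled: every point with nonzero Hessian lies on a segment along which the gradient is constant, and which ends only at the boundary of the domain. For a function on an open set $\Omega\subseteq\R^n$, the corresponding condition is
\begin{equation}\label{eq}
\operatorname{rank}D^2u\le k\quad\text{a.e. in }\Omega,\qquad 1\le k\le n-1,
\end{equation}
and the rulings become pieces of $(n-k)$-planes.

Rulings also force regularity. In the plane, $W^{2,2}$ solutions are $\mathcal C^1$, as M. R. Pakzad \cite{Pa} showed building on work of B. Kirchheim \cite{K} (see \cite{DP,LPS,LP} for related results on isometric immersions). In arbitrary dimension, R. L. Jerrard and Pakzad \cite{JP} proved that the $W^{2,p}_{loc}$ solutions of (\ref{eq}) are $\mathcal C^1$ and developable when $p\ge\min\{2k,n\}$. Cones over $\R^{k+1}$ show that this is false for $p<k+1$, so their result is optimal for $k=1$ and $k=n-1$.

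For $2\le k\le n-2$ they expected their exponent not to be optimal, and conjectured that $p\ge k+1$ is enough \cite[Section 1.2]{J P}. Indeed, they proved that weak rulings exist for all $p\ge k+1$, and their examples of discontinuity above this exponent, based on the Hopf fibrations, are not gradients. We know of no later progress on this question. Our aim is to show that the conjecture is false, and that for infinitely many pairs with $2\le k\le n-2$ the original exponent cannot be lowered at all.

We start from the description by J. A. G\'alvez and B. Nelli \cite{GN} of the planar solutions with finitely many singularities. They recover a solution from the configuration of its rulings. These cannot cross, and each singular point is the vertex of a piece of a cone, which need not surround the vertex since it can be glued to other ruled pieces. We use this description as a recipe in higher dimension: we take a piece of a cone, and fill the rest of a neighborhood of its vertex with rulings that miss the vertex and do not cross.

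The other ingredients are classical. Our solutions are given by minimax formulas of the kind introduced by E. Hopf \cite{H} for Hamilton-Jacobi equations, and crossings are excluded by the monotonicity of the operator associated with a saddle function \cite{R}. Hurwitz-Radon matrices were related to totally geodesic foliations in \cite{F}, and used to fill space with skew planes in \cite{OT}. The convex function in Section \ref{s5} is of the type of Pogorelov's example \cite{Po}, whose critical Sobolev exponents are studied in \cite{CM}.

After some preliminaries, in Section \ref{s3} we construct a family of planes, any two of which are disjoint or meet only at the origin, and we estimate the Hessian of the function ruled by them.

In Section \ref{s4} we deduce that, if $k$ is even and $n-k$ is at most the Hurwitz-Radon number of $k/2$, then (\ref{eq}) has a solution which lies in $W^{2,p}$ for all $p<n$ and is not differentiable. This determines the critical exponent in those dimensions, which include $n=k+2$ for every multiple $k$ of $4$. The same construction disproves the conjecture for $4\le k\le n-2$ with $k\not\equiv3\pmod4$.

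Since Hurwitz-Radon numbers grow slowly, rulings of large dimension call for a different family, which we give in Section \ref{s5}. It disproves the conjecture for $k\ge5$ and $n\ge k+4$, and shows that the critical exponent exceeds $3(k-1)/2$ when, in addition, $n\ge 2k-1$.

\section{Preliminaries.}

We will measure our examples against the following result of \cite[Section 1.2]{JP}. It is used only as an upper bound for the critical exponent.

\begin{lem}\label{lJP}
Let $\Omega\subseteq\R^n$ be a bounded open set and $u\in W^{2,p}_{loc}(\Omega)$ a solution of (\ref{eq}). If $p\ge\min\{2k,n\}$, then $u\in\mathcal C^1(\Omega)$.
\end{lem}

\begin{defi}
The \emph{critical exponent} $p(n,k)$ is the infimum of the numbers $p\ge1$ such that, on every open set of $\R^n$, all the $W^{2,p}_{loc}$ solutions of (\ref{eq}) are of class $\mathcal C^1$.
\end{defi}

Thus $k+1\le p(n,k)\le\min\{2k,n\}$, and the conjecture would give $p(n,k)=k+1$. A solution remains a solution when we add a variable on which it does not depend, so
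\begin{equation}\label{mono}
p(n+1,k)\ge p(n,k).
\end{equation}

The next two lemmas are standard. We denote a point of $\R^n$ by $X$.

\begin{lem}\label{lmm}
Let $K_1,K_2$ be compact convex subsets of Euclidean spaces. Let $L(X,\xi_1,\xi_2)$ be concave in $\xi_1$ and convex in $\xi_2$, with $L$ and $\nabla_XL$ continuous on $\R^n\times K_1\times K_2$, and put
$$u(X)=\min_{\xi_2\in K_2}\max_{\xi_1\in K_1}L(X,\xi_1,\xi_2).$$
Then $L(X,\cdot)$ has a saddle point for each $X$, the set of pairs formed by $X$ and one of its saddle points is closed, and $u$ is locally Lipschitz. On any open set where the saddle point $\xi(X)$ is unique, $\xi$ is continuous, $u$ is $\mathcal C^1$ and $\nabla u(X)=\nabla_XL(X,\xi(X))$.
\end{lem}
\begin{proof}
Existence is the minimax theorem \cite{S}, and the inequalities defining a saddle point pass to the limit. By compactness, a unique saddle point depends continuously on $X$. If $(\xi_1,\xi_2)$ and $(\xi_1',\xi_2')$ are saddle points for $X$ and $X'$, then
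$$L(X',\xi_1,\xi_2')-L(X,\xi_1,\xi_2')\le u(X')-u(X)\le L(X',\xi_1',\xi_2)-L(X,\xi_1',\xi_2),$$
which gives the remaining assertions.
\end{proof}

\begin{lem}\label{lsob}
Let $u$ be Lipschitz on a ball $B$, and let $\Sigma_0\subseteq\Sigma$ be closed null sets. Assume that almost every line parallel to a coordinate axis misses $\Sigma_0$ and meets $\Sigma$ in a finite set. If $u\in\mathcal C^1(B\setminus\Sigma_0)$, $\nabla u$ is locally Lipschitz on $B\setminus\Sigma$, and $\int_{B\setminus\Sigma}|D^2u|^p<\infty$ for some $p\ge1$, then $u\in W^{2,p}(B)$.
\end{lem}
\begin{proof}
On almost every such line, $\nabla u$ is continuous, is locally Lipschitz off a finite set, and has integrable derivative. Hence it is absolutely continuous there, and we apply the characterization of Sobolev functions by their restrictions to lines \cite[Section 4.9]{EG}.
\end{proof}

Finally, write a positive integer as $l=2^{4i+j}q$, with $q$ odd and $0\le j\le3$. Its \emph{Hurwitz-Radon number} is $\rho(l)=8i+2^j$. For $\nu\le\rho(l)$ there is a linear map $y\mapsto C(y)$ from $\R^\nu$ to the $l\times l$ matrices such that
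\begin{equation}\label{HR}
|C(y)Q|=|y|\,|Q|\qquad\text{for all }y\in\R^\nu,\ Q\in\R^l
\end{equation}
(see \cite{Ra}). When $\nu=2$ and $l$ is even, $C(y)$ can be taken to be multiplication by $y\in\mathbb C$ on $\mathbb C^{l/2}$.

\section{Rulings which meet at a single point.}\label{s3}

Fix integers $l\ge1$, $1\le\nu\le\rho(l)$ and $\kappa\ge0$, and a map $C$ as in (\ref{HR}). Fix also $a\in(1,2]$, and let $b=a/(a-1)\ge2$. We set
$$k=2l+\kappa,\qquad n=k+\nu,\qquad X=(x,y,z,w)\in\R^l\times\R^\nu\times\R^l\times\R^\kappa .$$
The variable $w$ only serves to reach more values of $k$. When $\kappa=0$, all the terms containing $w$, or the variable $\omega$ below, are to be omitted. The letter $c$ stands for positive constants depending only on the data just fixed.

The rulings will be parametrized by the points $\xi=(P,Q,\omega)\in\R^l\times\R^l\times\R^\kappa$ of
$$D=\{|P|^2\le 5/4,\ |Q|^2\le5/4,\ |\omega|\le1\}.$$
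Those through the origin will correspond to
$$\Gamma=\{|P|\le1,\ |Q|\le1,\ \omega=0\},$$
which lies in the interior of $D$. Let $\varphi(t)=e^{-1/t}$ for $t>0$ and $\varphi(t)=0$ for $t\le0$. Put
$$f(P)=\varphi(|P|^2-1),\qquad g(P)=2-|P|^2,\qquad G(P,Q)=5b+3+|P|^2-|Q|^2,$$
and define on $D$ the $\mathcal C^2$ function
$$v(\xi)=f(P)g(Q)-f(Q)g(P)+|\omega|^b\,G(P,Q).$$
We associate with it the vector field $A=(v_P,-v_Q,v_\omega)$. Both $v$ and $A$ vanish on $\Gamma$, which is the zero set of
$$m(\xi)=f(P)+f(Q)+|\omega|^b .$$

We split vectors of $\R^k$ as $\zeta=(\zeta',\zeta'')\in\R^{2l}\times\R^\kappa$, so that $A'=(v_P,-v_Q)$. We also write $\Lambda(t)=t\,(5-\log t)^4$, with $\Lambda(0)=0$. On the interval $[0,e]$, which contains the values of $m$, this function is increasing and satisfies $\Lambda(t)\ge t$.

\begin{lem}\label{lA}
The function $v$ is convex in $(P,\omega)$ and concave in $Q$. More precisely, on $D$ we have
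\begin{equation}\label{coer}
\langle DA\,\zeta,\zeta\rangle\ge m\,|\zeta'|^2+|\omega|^{b-2}|\zeta''|^2 .
\end{equation}
Moreover,
\begin{equation}\label{upper}
|A'|+|D_{(P,Q)}A'|\le c\,\Lambda(m).
\end{equation}
\end{lem}
\begin{proof}
Write $\zeta'=(\zeta_P,\zeta_Q)$. The mixed derivatives between $Q$ and $(P,\omega)$ cancel in $\langle DA\,\zeta,\zeta\rangle$. So this quantity is the Hessian of $v$ in $(P,\omega)$ evaluated at $(\zeta_P,\zeta'')$, minus $v_{QQ}(\zeta_Q,\zeta_Q)$.

For $0<t\le1/4$ one has
$$\varphi'=\varphi/t^2\ge\varphi,\qquad \varphi''=(1-2t)\varphi/t^4\ge0,$$
and therefore $D^2f\ge2f\,I$. Since $g\ge3/4$, the function $v_0=f(P)g(Q)-f(Q)g(P)$ satisfies
$$(v_0)_{PP}=g(Q)D^2f(P)+2f(Q)I\ge(f(P)+f(Q))I.$$
By antisymmetry, $-(v_0)_{QQ}$ has the same lower bound.

The Hessian of $|\omega|^bG$ in $Q$ is $-2|\omega|^bI$. Its Hessian in $(P,\omega)$, evaluated at $(\zeta_P,\zeta'')$, is at least
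\begin{multline*}
2|\omega|^b|\zeta_P|^2-4b|P||\omega|^{b-1}|\zeta_P||\zeta''|+bG|\omega|^{b-2}|\zeta''|^2\\
\ge|\omega|^b|\zeta_P|^2+(bG-5b^2)|\omega|^{b-2}|\zeta''|^2 .
\end{multline*}
As $G\ge5b+1$, we obtain (\ref{coer}).

Finally, $\varphi$, $\varphi'$ and $\varphi''$ are bounded by $\varphi/t^4=\varphi\log^4(1/\varphi)\le\Lambda(\varphi)$. Hence $f$ and its first two derivatives are bounded by $c\,\Lambda(m)$, both at $P$ and at $Q$. The contribution of $|\omega|^bG$ to (\ref{upper}) is at most $c|\omega|^b\le c\,m$.
\end{proof}

For $y\in\R^\nu$, consider the linear map
$$J_y\xi=\big(C(y)Q,\,-C(y)^TP,\,0\big).$$
It is skew-symmetric, and $|J_y\zeta|=|y||\zeta'|$ by (\ref{HR}).

\begin{defi}
The \emph{ruling} $r(\xi)$ of a point $\xi\in D$ is the $\nu$-plane formed by the points $X=(x,y,z,w)$ such that
\begin{equation}\label{rul}
A(\xi)+J_y\xi=(x,-z,w).
\end{equation}
\end{defi}

The rulings with $\xi\in\Gamma$ pass through the origin. Let us check that no other intersections occur.

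\begin{lem}\label{lcross}
Let $\xi_0,\xi_1$ be different points of $D$.
\begin{enumerate}
\item[1)] If $\langle A(\xi_1)-A(\xi_0),\xi_1-\xi_0\rangle\le0$, then $\xi_0,\xi_1\in\Gamma$.
\item[2)] The rulings $r(\xi_0)$ and $r(\xi_1)$ have no common point other than the origin.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\zeta=\xi_1-\xi_0$. Under the hypothesis of 1), the integral of the right hand side of (\ref{coer}) along the segment from $\xi_0$ to $\xi_1$ is zero. If $\zeta''\ne0$, then $\omega$ would vanish at most once on the segment and the integral would be positive. So $\zeta''=0$ and $\zeta'\neq0$, which forces $m=0$ on the whole segment. This proves 1).

If $X$ lies on both rulings, then $A(\xi_1)-A(\xi_0)=-J_y\zeta$, which is orthogonal to $\zeta$. By 1), both points are in $\Gamma$, where $A=0$. Hence $J_y\zeta=0$ with $\zeta'\ne0$. It follows that $y=0$, and then $X=0$ by (\ref{rul}).
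\end{proof}

Now define
\begin{equation}\label{defu}
u(X)=\min_{Q}\max_{(P,\omega)}\Big[x\cdot P+z\cdot Q+w\cdot\omega-\langle C(y)Q,P\rangle-v(P,Q,\omega)\Big],
\end{equation}
where $(P,Q,\omega)$ ranges over $D$. By Lemma \ref{lA}, the function in brackets satisfies the hypotheses of Lemma \ref{lmm}. Its critical points in $\xi$ are the solutions of (\ref{rul}).

\begin{pro}\label{pC1}
There is a ball $B$ centered at the origin such that each $X\in B\setminus\{0\}$ lies on exactly one ruling $r(\xi)$, with $\xi=\xi(X)$ continuous and interior to $D$. The function $u$ is Lipschitz on $B$ and $\mathcal C^1$ on $B\setminus\{0\}$, where
\begin{equation}\label{grad}
u_x=P,\qquad u_z=Q,\qquad u_w=\omega,\qquad u_{y_i}=-\langle C(e_i)Q,P\rangle .
\end{equation}
Moreover, $u$ is not differentiable at the origin.
\end{pro}
\begin{proof}
Let $\xi$ be a saddle point for $X=0$. Then $(P,\omega)$ minimizes $v(\cdot,Q,\cdot)$ and $Q$ maximizes $v(P,\cdot,\omega)$. Moving each of them towards zero gives $\langle A(\xi),\xi\rangle\le0$. Since $0\in\Gamma$ and $A(0)=0$, Lemma \ref{lcross} yields $\xi\in\Gamma$. In particular, $u(0)=0$.

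By Lemma \ref{lmm} and compactness, for $X$ in a small ball $B$ all the saddle points are interior to $D$, and so they solve (\ref{rul}). For $X\ne0$ the solution is unique, by Lemma \ref{lcross}. The regularity statements and (\ref{grad}) now follow from Lemma \ref{lmm}.

Finally, take $X=(0,0,z,0)$ with $z\neq0$, and choose $Q=-z/|z|$ in (\ref{defu}). Then $f(Q)=0$, so $v\ge0$ for all $(P,\omega)$, and $u(X)\le-|z|$. This holds for both $z$ and $-z$, which excludes differentiability at the origin.
\end{proof}

It remains to estimate the Hessian. We put
$$R=|(x,y,z)|+|w|^a,$$
and shrink $B$ so that $R\le1/2$ on it. Let $\Sigma=\{0\}$ if $\kappa=0$, and $\Sigma=\{w=0\}$ otherwise.

\begin{pro}\label{pH}
On $B\setminus\Sigma$ the function $u$ is $\mathcal C^\infty$, its Hessian has rank at most $k$, and
\begin{equation}\label{hess}
|D^2u|\le c\,\frac{\log^4(1/R)}{R}+c\,|w|^{a-2}.
\end{equation}
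\end{pro}
\begin{proof}
Let $X\in B\setminus\Sigma$ and $\xi=\xi(X)$. The last equation in (\ref{rul}) is $w=bG|\omega|^{b-2}\omega$. Thus, when $\kappa\ge1$, we have $\omega\ne0$ and
\begin{equation}\label{wom}
|w|^a\le c|\omega|^b\le c\,m,\qquad|\omega|^{2-b}\le c|w|^{a-2}.
\end{equation}
In all cases $v$ is smooth near $\xi$. Combining (\ref{rul}), (\ref{upper}) and (\ref{wom}), we also get
\begin{equation}\label{Rb}
R\le c\,(\Lambda(m)+|y|).
\end{equation}

Write the matrix $M=DA(\xi)+J_y$ in blocks $M_{ij}$, according to the splitting $\R^{2l}\times\R^\kappa$. Then $M_{22}=v_{\omega\omega}\ge|\omega|^{b-2}I$, while $M_{12}$ and $M_{21}$ have norm at most $c|\omega|^{b-1}$. Consider the Schur complement
$$S=M_{11}-M_{12}M_{22}^{-1}M_{21},$$
which is just $M$ if $\kappa=0$. For $\zeta''=-M_{22}^{-1}M_{21}\zeta'$ one has $\langle S\zeta',\zeta'\rangle=\langle M\zeta,\zeta\rangle$. So Lemma \ref{lA} gives a constant $c_0$ such that
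\begin{equation}\label{S}
\langle S\zeta',\zeta'\rangle\ge m|\zeta'|^2,\qquad |S-J_y|\le c_0\Lambda(m),
\end{equation}
where $J_y$ is regarded as acting on $\R^{2l}$.

\medskip
{\it Claim.} $S$ is invertible and $|S^{-1}|\le c\,R^{-1}\log^4(1/R)$.
\medskip

Assume first that $|y|\ge2c_0\Lambda(m)$. Then $0<R\le c|y|$ by (\ref{Rb}), and the second inequality in (\ref{S}) gives $|S\zeta'|\ge|y||\zeta'|/2$. Hence $|S^{-1}|\le c/R$.

Otherwise, (\ref{Rb}) gives $R\le c\,\Lambda(m)\le c\sqrt m$. Thus $m>0$ and $5-\log m\le c\log(1/R)$. By the first inequality in (\ref{S}),
$$|S^{-1}|\le\frac1m=\frac{(5-\log m)^4}{\Lambda(m)}\le c\,\frac{\log^4(1/R)}{R},$$
and the claim is proved.

\medskip
The matrices $M_{22}^{-1}M_{21}$ and $M_{12}M_{22}^{-1}$ are bounded. So $M$ is invertible, and the formula for the inverse of a block matrix gives
$$|M^{-1}|\le c\,|S^{-1}|+c\,|\omega|^{2-b}.$$
By the implicit function theorem applied to (\ref{rul}), the map $\xi(X)$ is smooth, with
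$$M\,d\xi=(dx,-dz,dw)-J_{dy}\xi .$$
According to (\ref{grad}), $\nabla u$ is a polynomial function of the bounded variable $\xi\in\R^k$. Therefore $u$ is smooth, $\operatorname{rank}D^2u\le k$, and $|D^2u|\le c|M^{-1}|$. Now (\ref{hess}) follows from the claim and (\ref{wom}).
\end{proof}

\section{Solutions with optimal integrability.}\label{s4}

When $\kappa=0$, the Hessian of $u$ exceeds the size expected for a cone by at most a logarithmic factor. This yields our main result.

\begin{teo}\label{t1}
Let $k$ be even and $1\le n-k\le\rho(k/2)$. There is a Lipschitz function $u$ on a ball $B\subseteq\R^n$ centered at the origin such that:
\begin{enumerate}
\item $u$ is $\mathcal C^\infty$ and $\operatorname{rank}D^2u\le k$ on $B\setminus\{0\}$,
\item $|D^2u(X)|\le c\,|X|^{-1}\log^4(1/|X|)$, and $u\in W^{2,p}(B)$ for all $p<n$,
\item $u$ is not differentiable at the origin.
\end{enumerate}
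Consequently, $p(n,k)=n$.
\end{teo}
\begin{proof}
Take $l=k/2$, $\nu=n-k$ and $\kappa=0$ in Section \ref{s3}, so that $R=|X|$. The three properties follow from Propositions \ref{pC1} and \ref{pH}, together with Lemma \ref{lsob} for $\Sigma_0=\Sigma=\{0\}$. They give $p(n,k)\ge n$, and Lemma \ref{lJP} gives the opposite inequality.
\end{proof}

\begin{eje}
Let $l=\nu=2$, and identify $\R^6$ with $\mathbb C^3$. On the region $\{|x|<|y|,\ |z|<|y|\}$ of $B$, the solution of (\ref{rul}) is $P=z/\bar y$, $Q=x/y$, which lies in $\Gamma$. There
$$u=\operatorname{Re}\,(x\bar z/y),$$
a piece of a cone ruled by real $2$-planes through its vertex. The full cone has a pole along $y=0$, whereas (\ref{defu}) continues this piece smoothly to the whole punctured ball. The Hessian has rank at most $4$, and $u\in W^{2,p}(B)$ for all $p<6$. The conjecture predicts that $W^{2,5}$ solutions are $\mathcal C^1$.
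\end{eje}

Next we use the variable $w$ to treat further values of $k$.

\begin{teo}\label{t2}
Let $l\geq1$, $1\le\nu\le\rho(l)$, $\kappa\ge0$ and $N=2l+\nu$. Then
$$p(N+\kappa,\,2l+\kappa)\ \ge\ p^*:=\frac{N+\kappa+\sqrt{N^2+\kappa^2}}{2}.$$
\end{teo}
\begin{proof}
For $\kappa=0$ this is Theorem \ref{t1}. Assume $\kappa\ge1$, and take $p$ with $\max\{N,\kappa\}<p<p^*$. Then $2p^2-2(N+\kappa)p+N\kappa<0$, which can be written as
$$2-\frac\kappa p<\frac{\kappa}{p-N}.$$
The left hand side belongs to $(1,2)$. So we can choose $a\in(1,2)$ with
$$(2-a)p<\kappa,\qquad p<N+\kappa/a .$$

Consider the function (\ref{defu}) for this value of $a$. By the first inequality, $|w|^{a-2}\in L^p(B)$. The set $\{R\le t\}$ has measure at most $c\,t^{N+\kappa/a}$, so the second inequality gives $R^{-1}\log^4(1/R)\in L^p(B)$. Hence $u\in W^{2,p}(B)$, by Proposition \ref{pH} and Lemma \ref{lsob} with $\Sigma_0=\{0\}$ and $\Sigma=\{w=0\}$. This function solves (\ref{eq}) and is not $\mathcal C^1$, and $p$ can be taken arbitrarily close to $p^*$.
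\end{proof}

\begin{cor}\label{c1}
If $4\le k\le n-2$ and $k\not\equiv3\pmod4$, then $p(n,k)>k+1$.
\end{cor}
\begin{proof}
By (\ref{mono}) we may assume $n=k+2$. Write $k=2l+\kappa$, with $l\ge2$ even and $\kappa\in\{0,1,2\}$. We can take $\nu=2$ in Theorem \ref{t2}, and then $k+1=N+\kappa-1$. If $\kappa=0$, then $p^*=N>k+1$. Otherwise, $p^*>N+\kappa/2\ge N+\kappa-1$.
\end{proof}

\section{Solutions with rulings of large dimension.}\label{s5}

Condition (\ref{HR}) restricts the dimension of the rulings in Section \ref{s3}. To avoid it, we now let only a one-parameter family of rulings pass through the origin. The gradient will change by a fixed amount across a thin layer, and we must balance the thickness of this layer against the singularity of the Hessian along those rulings.

Fix integers $4\le\nu\le l$ and a number $a\in(1,2)$. We regard $\R^\nu$ as a subspace of $\R^l$, and set
$$k=l+1,\qquad n=k+\nu,\qquad X=(x,y,z)\in\R^l\times\R^\nu\times\R .$$
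For $s\in[-1,1]$, write
$$Y=x-sy,\qquad d=(|Y|^2+|y|^2)^{1/2},\qquad h(s)=\frac{17}{a-1}+s^2,\qquad\psi=h(s)|Y|^a .$$
Primes will denote derivatives with respect to $s$, with $x$ and $y$ fixed. We define
\begin{equation}\label{defu2}
u(x,y,z)=\min_{|s|\le1}\big[zs+\psi\big].
\end{equation}

\begin{lem}\label{lpsi}
Whenever $Y\ne0$, one has $|Y|^{a-2}d^2\le\psi''\le c\,|Y|^{a-2}d^2$.
\end{lem}
\begin{proof}
A direct computation gives
$$\psi''=|Y|^{a-2}\Big(2|Y|^2-4as\,Y\cdot y+a\,h\Big[|y|^2-(2-a)\frac{(Y\cdot y)^2}{|Y|^2}\Big]\Big).$$
The upper bound is clear. The factor in parentheses is at least
$$2|Y|^2-8|Y||y|+17|y|^2=d^2+(|Y|-4|y|)^2,$$
which gives the lower bound.
\end{proof}

\begin{pro}\label{p3}
Let $p>1$ satisfy
\begin{equation}\label{cond}
(2-a)(p+1)<l,\qquad a(p-1)<l+\nu .
\end{equation}
Then the function (\ref{defu2}) is a $W^{2,p}$ solution of (\ref{eq}) on the unit ball $B$, and it is not differentiable at the origin.
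\end{pro}
\begin{proof}
The last assertion holds because $u(0,0,z)=-|z|$. Consider the closed sets
$$\Sigma_0=\{x=0,\ y=0\},\qquad\Sigma=\{x=sy\text{ for some }s\in[-1,1]\}.$$
The set $\Sigma$ has dimension $\nu+2\le n-3$, so almost every line in a given direction misses it.

The function $\psi$ is $\mathcal C^1$. Off $\Sigma_0$, the vector $Y$ vanishes for at most one value of $s$, so $\psi$ is strictly convex in $s$ by Lemma \ref{lpsi}. The minimizer $s=s(X)$ is therefore unique. By Lemma \ref{lmm}, with $K_1$ a point, $u$ is locally Lipschitz on $\R^n$ and $\mathcal C^1$ off $\Sigma_0$, with
$$\nabla u=(\pi,\,-s\bar\pi,\,s),\qquad \pi=a\,h(s)|Y|^{a-2}Y .$$
Here $\bar\pi$ is the orthogonal projection of $\pi$ onto $\R^\nu$.

Off $\Sigma$, the function $\psi$ is smooth and $\psi''>0$ for all $s\in[-1,1]$. In the layer
$$\mathcal L=\{X\notin\Sigma:\ -\psi'(1)<z<-\psi'(-1)\},$$
the minimizer is the smooth solution of $z+\psi'(s)=0$. On the two sides of the layer it equals $1$ and $-1$. Thus $s$ and $\pi$ are locally Lipschitz off $\Sigma$. Since $\nabla u$ is a polynomial function of $(\pi,s)\in\R^k$, condition (\ref{eq}) holds.

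By Lemma \ref{lsob}, it only remains to integrate $|D^2u|^p$. We consider the two regions separately.

\medskip
{\it Case 1: outside the layer.} Here $u=\pm z+h(1)|x\mp y|^a$. So $|D^2u|\le c|x\mp y|^{a-2}$ almost everywhere, and this function is in $L^p(B)$ because $(2-a)p<l$.

\medskip
{\it Case 2: in the layer.} We have $\psi'=2s|Y|^a-\pi\cdot y$. For fixed $s$, the gradient of this expression in $(x,y)$ is bounded by $c|Y|^{a-2}d$. Differentiating $z+\psi'(s)=0$ and using Lemma \ref{lpsi}, we get
$$|\nabla s|\le\frac1{\psi''}+\frac cd,\qquad
|\nabla\pi|\le c|Y|^{a-2}\big(1+d\,|\nabla s|\big)\le c|Y|^{a-2}+\frac cd .$$
As $\pi$ is bounded on $B$, it follows that
$$|D^2u|\le c\Big(|Y|^{a-2}+\frac1d+\frac1{\psi''}\Big)\qquad\text{on }\mathcal L\cap B .$$

We use $(Y,y,s)$ as coordinates on $\mathcal L$. They are adapted to the rulings, which are the $\nu$-planes
$$x=Y+sy,\qquad z=\pi\cdot y-2s|Y|^a,$$
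obtained by fixing $Y$ and $s$. The volume element is $\psi''\,dY\,dy\,ds$. By Lemma \ref{lpsi}, we have $d^a\le\psi''\le c|Y|^{a-2}d^2$. Hence
$$\int_{\mathcal L\cap B}|D^2u|^p\le c\int_{|Y|\le2,\ |y|\le1}\Big(|Y|^{(a-2)(p+1)}+|Y|^{a-2}d^{\,2-p}+d^{-a(p-1)}\Big)\,dY\,dy .$$
The first and third terms are integrable by (\ref{cond}). The second one is homogeneous of degree $a-p$ on $\R^{l+\nu}$, and integrable on the unit sphere since $2-a<l$. It is therefore integrable too, because $p-a<a(p-1)<l+\nu$.
\end{proof}

Choosing the exponent $a$, we arrive at the following bound.

\begin{teo}\label{t3}
If $k\ge5$ and $n\ge k+4$, then
$$p(n,k)>k-1+\tfrac12\min\{n-k,\,k-1\}.$$
In particular, $p(n,k)>3(k-1)/2$ when $k\ge5$ and $n\ge2k-1$.
\end{teo}
\begin{proof}
Let $l=k-1$ and $\nu=\min\{n-k,l\}$. By (\ref{mono}) we may assume $n=k+\nu$. For $p>l$, the number $2-l/(p+1)$ belongs to $(1,2)$. So (\ref{cond}) holds for some $a\in(1,2)$ provided that
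$$2-\frac l{p+1}<\frac{l+\nu}{p-1},\qquad\text{that is,}\qquad p\,(2p-2l-\nu)<\nu+2 .$$
This is true for all $p$ slightly larger than $l+\nu/2$, and Proposition \ref{p3} applies.
\end{proof}

The bound in Theorem \ref{t3} is always at least $k+1$. Together with Corollary \ref{c1}, this gives the range in which we disprove the conjecture.

\begin{teo}
Let $4\le k\le n-2$, and assume that $n\ge k+4$ if $k\equiv3\pmod4$. Then, for some $p>k+1$, there is a Lipschitz solution of (\ref{eq}) on a ball of $\R^n$ which belongs to $W^{2,p}$ and is not of class $\mathcal C^1$.
\end{teo}

We end with what is left open. Our examples say nothing about $k=2$ and $k=3$, and they do not cover all the pairs with $k\equiv3\pmod4$ and $n\in\{k+2,k+3\}$. They are scalar functions, so they do not bear on the theorem of \cite{JP} about isometric immersions. Lastly, both constructions stop near $3k/2$. Theorem \ref{t1} attains exactly this value for $k=2,4,8,16$, and Theorem \ref{t3} comes within $3/2$ of it for all $k\ge5$ when $n\ge2k-1$. It would be interesting to know whether $p(n,k)\le3k/2$ for every $k\ge2$.

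\begin{thebibliography}{LPS}

\bibitem[CM]{CM} T. C. Collins, C. Mooney, Dimension of the minimum set for the real and complex Monge-Amp\`ere equations in critical Sobolev spaces, {\it Anal. PDE} {\bf 10} (2017), 2031--2041.

\bibitem[DP]{DP} C. De Lellis, M. R. Pakzad, The geometry of $C^{1,\alpha}$ flat isometric immersions, arXiv:2001.11000.

\bibitem[EG]{EG} L. C. Evans, R. F. Gariepy, {\it Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem[F]{F} D. Ferus, Totally geodesic foliations, {\it Math. Ann.} {\bf 188} (1970), 313--316.

\bibitem[GN]{GN} J. A. G\'alvez, B. Nelli, Entire solutions of the degenerate Monge-Amp\`ere equation with a finite number of singularities, arXiv:1601.01474.

\bibitem[HN]{HN} P. Hartman, L. Nirenberg, On spherical image maps whose Jacobians do not change sign, {\it Amer. J. Math.} {\bf 81} (1959), 901--920.

\bibitem[H]{H} E. Hopf, Generalized solutions of non-linear equations of first order, {\it J. Math. Mech.} {\bf 14} (1965), 951--973.

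\bibitem[JP]{JP} R. L. Jerrard, M. R. Pakzad, Sobolev spaces of isometric immersions of arbitrary dimension and co-dimension, {\it Ann. Mat. Pura Appl.} {\bf 196} (2017), 687--716; arXiv:1405.4765.

\bibitem[K]{K} B. Kirchheim, {\it Rigidity and geometry of microstructures}, Habilitation thesis, Leipzig.

\bibitem[LPS]{LPS} S. Li, M. R. Pakzad, A. Schikorra, Fractional Sobolev isometric immersions of planar domains, arXiv:2103.01723.

\bibitem[LP]{LP} Z. Liu, M. R. Pakzad, Rigidity and regularity of co-dimension one Sobolev isometric immersions, arXiv:1302.0075.

\bibitem[OT]{OT} V. Ovsienko, S. Tabachnikov, On fibrations with flat fibres, {\it Bull. Lond. Math. Soc.} {\bf 45} (2013), 625--632.

\bibitem[Pa]{Pa} M. R. Pakzad, On the Sobolev space of isometric immersions, {\it J. Differential Geom.} {\bf 66} (2004), 47--69.

\bibitem[Po]{Po} A. V. Pogorelov, {\it The Minkowski multidimensional problem}, Winston, 1978.

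\bibitem[Ra]{Ra} J. Radon, Lineare Scharen orthogonaler Matrizen, {\it Abh. Math. Sem. Univ. Hamburg} {\bf 1} (1922), 1--14.

\bibitem[R]{R} R. T. Rockafellar, Monotone operators associated with saddle-functions and minimax problems, {\it Proc. Sympos. Pure Math.} {\bf 18}, Part 1 (1970), 241--250.

\bibitem[S]{S} M. Sion, On general minimax theorems, {\it Pacific J. Math.} {\bf 8} (1958), 171--176.

\end{thebibliography}

\end{document}
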